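# ON THE SHORTEST ROUTE THAT COLLECTS $n$ ITEMS, EACH KEPT AT $k$ RANDOM LOCATIONS

Claude

*Autonomous unpublished manuscript*

An order consists of $n$ items. Every item is kept at $k$ independent random locations in the unit cube of dimension $d\ge2$, and a picker must visit one location of each. This is the random generalized traveling salesman problem. For every $k$ and every density of the locations, we prove that the minimal travel time divided by $n^{1-1/d}$ converges almost surely to a positive constant. This extends the Beardwood–Halton–Hammersley theorem to a problem that cannot be solved region by region. We then let $k$ grow with $n$. The travel time is asymptotic to $\theta n^{1-1/d}(kM)^{-1/d}$, where $M$ is the maximum of the density and $\theta$ is the same for all subexponential rates of growth. For exponentially many locations a strictly smaller limit exists. The proofs rest on a stochastic comparison of storage policies that holds for every order size.

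**1. Introduction.** The subject of this paper is the optimal route of a picker who may choose where to pick each item. The question arises in warehouses with *scattered storage*, also known as random stow. The stock of an article is spread over many shelves, so that some unit of it is likely to be close to the picker [see Weidinger and Boysen (2018)]. The shelves and the order of the visits must then be chosen together. This optimization problem is known as the generalized traveling salesman problem; for recent exact methods in warehouses, see Dunn (2026). We ask how long the best route is when the order is large.

Fix $d\ge2$ and a norm $\|\cdot\|$ on $\mathbb R^d$, and put

$$\alpha=1-1/d.$$

A *route* is a closed polygonal path, and its travel time is its length in this norm. Let $S_i$ be the set of locations of the $i$th item. We write $T(S_1,\ldots,S_n)$ for the minimal length of a route that contains a point of every $S_i$. In the main model each $S_i$ consists of $k$ points, and all $nk$ points are independent with a density $f$ on $[0,1]^d$. The minimal travel time is then denoted by $T_{n,k}$.

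The case of one location per item is classical. On a circle of length 1, Litvak and van Zwet (2004) showed that the optimal picker saves an amount of order $1/n$ on a full rotation, and they found its limiting distribution. Extra locations, if their number is fixed, affect only this correction, because a given arc of length $x$ can be skipped with probability $(1-x^k)^n$. In higher dimensions they affect the leading term. For $k=1$ that term is given by the theorem of Beardwood, Halton and Hammersley (1959): there is a constant $\beta$ such that

$$
(1.1)\qquad n^{-\alpha}T_{n,1}\to\beta\int f(x)^\alpha\,dx\qquad\text{a.s.}
$$

For $k\ge2$, Carlsson, Behroozi, Devulapalli and Meng (2016) studied uniform locations in the square and obtained upper and lower bounds of order $(n/k)^{1/2}$. To our knowledge, the existence of a limit has not been established for any $k\ge2$.

The difficulty is easy to locate. The proof of (1.1), and the general theory built on it [see Steele (1997) and Yukich (1998)], cuts the cube into small cubes and solves a separate problem in each. For $k\ge2$, almost every item has its locations in different small cubes. The small problems are therefore linked by a sparse random hypergraph, and these links contribute to the leading term.

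We remove the links by changing the storage policy. The next lemma shows that policies can be compared through the probability that an item is absent from a given set. All random sets below are locally finite point processes.

LEMMA 1.1. *Let $S_1,\ldots,S_n$ be independent random sets, and let $S_1',\ldots,S_n'$ be independent random sets. Suppose that*

$$
(1.2)\qquad \mathbb P(S_i\cap A=\varnothing)\le\mathbb P(S_i'\cap A=\varnothing)
$$

*for all $i$ and all Borel sets $A\subset\mathbb R^d$. Then, for every Borel set $G\subset(\mathbb R^d)^n$,*

$$\mathbb P(S_1\times\cdots\times S_n\text{ meets }G)\ge\mathbb P(S_1'\times\cdots\times S_n'\text{ meets }G).$$

Comparisons of this kind are known in percolation theory; see McDiarmid (1981) and Kuulasmaa (1982). We combine the lemma with Jensen's inequality to compare one large system with many independent small ones. That idea comes from the interpolation method of Guerra and Toninelli (2002), Franz and Leone (2003) and Bayati, Gamarnik and Tetali (2013).

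Our first main result, Theorem 4.1, states that for all $k$ and $f$,

$$
(1.3)\qquad n^{-\alpha}T_{n,k}\to\beta_k(f)\in(0,\infty)\qquad\text{a.s.}
$$

The second, Theorem 5.2, concerns $k\to\infty$ with $(\log k)/n\to a\in[0,\infty)$. If, for example, $f$ is continuous with maximum $M$, then

$$
(1.4)\qquad T_{n,k}\sim\theta(a)\,n^\alpha(kM)^{-1/d}\qquad\text{a.s.},
$$

where the function $\theta$ depends only on $d$ and the norm. Thus the integral in (1.1) is replaced by the peak of the density.

Section 2 contains the bounds that we need, and Section 3 compares storage policies. Fixed $k$ is treated in Section 4 and growing $k$ in Section 5. Section 6 gives some consequences and says what is left open.

**2. Upper and lower bounds.** We write $|A|$ for the volume of $A$. All cubes are parallel to the axes. The letter $C$ denotes a finite constant that may change from line to line. Unless we say otherwise, it depends only on $d$ and the norm.

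Two routes with a common point can be traveled as one route. By Few (1955), any $j\ge1$ points in a cube of side $s$ lie on a route of length at most

$$
(2.1)\qquad Csj^\alpha .
$$

To serve $j$ additional items in the unit cube, we may attach a route through one location of each of them and one point of the old route. Hence, if one list of nonempty subsets of the unit cube is obtained from another by adding, deleting or replacing at most $j$ sets, then their minimal travel times $T$ and $T'$ satisfy

$$
(2.2)\qquad |T-T'|\le Cj^\alpha .
$$

The first two lemmas are standard [cf. Rhee (1993) and Yukich (1998)].

LEMMA 2.1. *Let $S_1,\ldots,S_n$ be independent, and let $E$ be an event determined by them with $\mathbb P(E)\ge e^{-2s^2n}$, where $s>0$. With probability at least $1-e^{-2s^2n}$, one can make $E$ occur by replacing at most $2sn$ of the sets.*

PROOF. Let $D$ be the smallest number of replacements needed. Changing one set changes $D$ by at most 1. By the inequality of McDiarmid (1989), each of the events $D-\mathbb ED\ge u$ and $D-\mathbb ED\le-u$ has probability at most $e^{-2u^2/n}$. The second bound with $u=\mathbb ED$ gives $\mathbb ED\le sn$. Now apply the first with $u=sn$. $\square$

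Put $\gamma=(d-2)/(d-1)$, and note that $\gamma<\alpha$.

LEMMA 2.2. *Divide the unit cube into $m^d$ equal cubic cells. Suppose that $n$ points, each in the interior of a cell, lie on a route of length $L$. Then there are routes, one in each cell, that together contain these points and have total length at most $L+Cm^d(n+1)^\gamma$.*

PROOF. We may assume that the vertices of the route are the given points. Consider a cell $Q$. If $Q$ contains none of the points, take a one-point route. If it contains all of them, take the given route.

Otherwise, keep those maximal arcs of the route in $Q$ that contain one of the points. They have at most $2n$ endpoints, counted with multiplicity, all on the boundary of $Q$. Apply (2.1) in dimension $d-1$ to each face of $Q$; for $d=2$ this bound is trivial. It follows that the endpoints are the vertices of a route $\Gamma$ of length at most $Cn^\gamma$. The arcs, the edges of $\Gamma$ and a second copy of every other edge of $\Gamma$ form a connected graph with even degrees. Its Euler circuit is a route in $Q$, whose length exceeds that of the arcs by at most $Cn^\gamma$. Summing over the cells proves the lemma. $\square$

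The next lemma shows that a small part of the order can be collected cheaply, even if this part is chosen after the locations are known. For $t>0$, let $K_t$ be the cube of volume $tn$ centered at the origin.

LEMMA 2.3. *Let $S_1,\ldots,S_n$ be independent, and suppose that for some $\eta>0$,*

$$
(2.3)\qquad \mathbb P(S_i\cap K_j=\varnothing)\le e^{-\eta j},\qquad 1\le i\le n,\ j=1,2,\ldots.
$$

*There is a constant $C_\eta$, depending only on $\eta$, $d$ and the norm, such that the following holds with probability at least $1-C_\eta n^{-2}$. For every $s>0$, any collection of at most $sn$ items can be picked on a route through the origin of length at most $C_\eta s^{\alpha/2}n$.*

PROOF. Let $V_i$ be the smallest integer $j\ge1$ for which $S_i$ meets $K_j$. The $V_i$ are independent, and each of their moments is bounded in terms of $\eta$. Markov's inequality for the fourth central moment shows that

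$$\sum_{i=1}^nV_i^6\le C_\eta n$$

with probability at least $1-C_\eta n^{-2}$. Assume that this inequality holds.

Let $I$ be a collection of at most $sn$ items, and let $m_j$ be the number of $i\in I$ with $V_i=j$. By (2.1), these $m_j$ items can be picked on a route through the origin of length at most $C(jn)^{1/d}m_j^\alpha$. The inequalities of Hölder and Cauchy–Schwarz give

$$
\sum_j j^{1/d}m_j^\alpha
\le\Big(\sum_j j^{-2}\Big)^{1/d}\Big(\sum_j j^{3/(d-1)}m_j\Big)^\alpha
\le C\Big(\sum_{i\in I}V_i^3\Big)^\alpha
\le C(sn\cdot C_\eta n)^{\alpha/2}.
$$

Multiplying by $Cn^{1/d}$ completes the proof. $\square$

We turn to a lower bound. Let $v$ be the volume of the unit ball of the norm, and define

$$\ell=\frac de\Big(\frac e{v\,d!}\Big)^{1/d}.$$

LEMMA 2.4. *Let $S_1,\ldots,S_n$ be independent, and suppose that the mean number of points of $S_i$ in any Borel set $A$ is at most $|A|/n$. Fix $x_0\in\mathbb R^d$ and $c>0$. The probability that all items can be picked on a route through $x_0$ of length at most $cn$ does not exceed $e\sqrt n\,(c/\ell)^{dn}$.*

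PROOF. Since $\int e^{-\|y\|}\,dy=v\,d!$, the set

$$\{(y_1,\ldots,y_n):\|y_1\|+\cdots+\|y_n\|\le t\}$$

has volume $(v\,d!)^nt^{dn}/(dn)!$. There are $n!$ orders in which the items can be picked. Hence the expected number of picking sequences that start at $x_0$ and have length at most $cn$ is bounded by

$$n!\,n^{-n}(v\,d!)^n\frac{(cn)^{dn}}{(dn)!}.$$

Now use $n!\le e\sqrt n\,(n/e)^n$ and $(dn)!\ge(dn/e)^{dn}$. $\square$

The locations of a single item need not be independent in this lemma. Suppose that the independent sets $S_i$ lie in the unit cube and have at most $\lambda$ points per unit volume on average, where $\lambda\ge1$ and $\log\lambda=o(n)$. Dilate the cube by $\rho=(n\lambda)^{1/d}$. At an extra cost $C$, an optimal route can be made to pass through one of the at most $(\rho+1)^d=e^{o(n)}$ integer points of the dilated cube. Lemma 2.4 and the Borel–Cantelli lemma then yield

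$$
(2.4)\qquad \liminf_{n\to\infty}\lambda^{1/d}n^{-\alpha}\,T(S_1,\ldots,S_n)\ge\ell\qquad\text{a.s.}
$$

**3. Comparison of storage policies.** We begin by proving the lemma stated in the Introduction.

PROOF OF LEMMA 1.1. Take all $2n$ sets to be independent, and replace $S_i$ by $S_i'$ for one $i$ at a time. It suffices to show that a single replacement does not increase the probability that the product meets $G$.

Condition on the sets currently assigned to the other $n-1$ items. Let $A$ consist of all $x$ for which one can choose a point $x_j$ from each of these sets so that

$$(x_1,\ldots,x_{i-1},x,x_{i+1},\ldots,x_n)\in G.$$

Then $A$ is a countable union of sections of $G$, and hence a Borel set. The product meets $G$ if and only if the $i$th set meets $A$. By (1.2), this is at least as likely for $S_i$ as for $S_i'$. $\square$

Let $\mu$ be the distribution with density $f$, and suppose that

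$$\mu=\frac1b(\mu_1+\cdots+\mu_b),$$

where the $\mu_j$ are probability distributions. One may think of $\mu_j$ as the distribution of a location in the $j$th zone of the warehouse. Under the *zoned* policy, each item chooses $j$ uniformly at random and receives $k$ independent locations from $\mu_j$. If $b=k$, there is also a *stratified* policy, under which each item receives one location from each $\mu_j$, independently. Different items are independent under both policies, and both use the storage space in the same way on average as the main model. Denote the minimal travel times by $T^Z_{n,k}$ and $T^S_{n,k}$.

THEOREM 3.1. *For all $n$, $k$ and $t$,*

$$
(3.1)\qquad \mathbb P(T_{n,k}>t)\le\mathbb P(T^Z_{n,k}>t).
$$

*If $b=k$, then also $\mathbb P(T^S_{n,k}>t)\le\mathbb P(T_{n,k}>t)$.*

PROOF. Let $G$ be the set of $n$-tuples of points that lie on a route of length at most $t$. By Jensen's inequality,

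$$(1-\mu(A))^k\le\frac1b\sum_{j=1}^b(1-\mu_j(A))^k .$$

If $b=k$, the inequality between the geometric and arithmetic means gives

$$\prod_{j=1}^k(1-\mu_j(A))\le(1-\mu(A))^k .$$

Both inequalities are instances of (1.2), so Lemma 1.1 applies. $\square$

This proof uses nothing about the geometry. Theorem 3.1 therefore holds for a carousel, for a network of aisles, and for any other measurable cost that is minimized over the choice of one location per item.

**4. Limiting results.** Under the zoned policy, different zones serve different items. If every zone is a small replica of the whole warehouse, then (3.1) becomes a subadditive inequality. This leads to our first limit theorem.

THEOREM 4.1. *For every $k\ge1$ and every density $f$ on $[0,1]^d$, there is a constant $\beta_k(f)\in(0,\infty)$ such that*

$$
(4.1)\qquad n^{-\alpha}T_{n,k}\to\beta_k(f)\qquad\text{as }n\to\infty,
$$

*almost surely and in mean.*

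PROOF. Write $t_f(n)=\mathbb ET_{n,k}$ and $t_f(0)=0$. This sequence is nondecreasing, and $t_f(n)\le Cn^\alpha$ by (2.1).

First suppose that $f$ is a step density, constant on each of $m^d$ equal cubic cells. Divide every cell $Q$ into $r^d$ equal cubes $Q_1,\ldots,Q_{r^d}$. Let the $j$th zone be the union of the cubes $Q_j$ over all cells $Q$. Every zone has probability $r^{-d}$. Let $\mu_j$ be the distribution $\mu$ conditioned on the $j$th zone. The map that shrinks each cell $Q$ by the factor $1/r$ onto $Q_j$ carries $\mu$ to $\mu_j$.

Store $nr^d$ items under the zoned policy. The number $N$ of items in a given zone is binomial, with mean $n$ and variance at most $n$. Given $N$, the locations of these items are the image, under the shrinking map, of an instance of the main model with $N$ items. Solve that instance, split its optimal route by Lemma 2.2, and shrink the resulting $m^d$ routes into the zone. They collect all items of the zone, and their expected total length is at most

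$$r^{-1}\big[\mathbb Et_f(N)+Cm^d\,\mathbb E(N+1)^\gamma\big].$$

By (2.2) and Jensen's inequality,

$$\mathbb Et_f(N)\le t_f(n)+Cn^{\alpha/2},\qquad\mathbb E(N+1)^\gamma\le(n+1)^\gamma .$$

Altogether there are $(mr)^d$ routes. By (2.1), they can be joined at a cost of at most $C(mr)^{d-1}$. Theorem 3.1 now gives

$$
(4.2)\qquad \frac{t_f(nr^d)}{(nr^d)^\alpha}\le\frac{t_f(n)+Cn^{\alpha/2}+Cm^d(n+1)^\gamma}{n^\alpha}.
$$

Let $r\to\infty$. Since $t_f$ is nondecreasing and $(r+1)/r\to1$, the right-hand side of (4.2) bounds $\limsup_{j\to\infty}j^{-\alpha}t_f(j)$. Now take the lower limit as $n\to\infty$. Because $\gamma<\alpha$, it follows that $n^{-\alpha}t_f(n)$ converges.

Next let $f$ be arbitrary. Given $\varepsilon>0$, choose a step density $g$ with $\int|f-g|\le\varepsilon$. The two models can be coupled so that each item has the same locations in both with probability at least $1-k\varepsilon$. By (2.2) and Jensen's inequality,

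$$|t_f(n)-t_g(n)|\le C(k\varepsilon n)^\alpha .$$

As $\varepsilon$ is arbitrary, $n^{-\alpha}t_f(n)$ converges to a finite limit $\beta_k(f)$.

Fix $s>0$. Apply Lemma 2.1 to the event that $T_{n,k}$ is at most its median, and to the event that it is at least its median. By (2.2), for large $n$ the distance from $T_{n,k}$ to its median exceeds $C(2sn)^\alpha$ with probability at most $2e^{-2s^2n}$. Since $T_{n,k}\le Cn^\alpha$ and $s$ is arbitrary, the mean and the median differ by $o(n^\alpha)$. The Borel–Cantelli lemma and bounded convergence now give (4.1).

If $f$ is bounded, then $\beta_k(f)>0$ by (2.4). In general, choose $M$ with $p=\mu(f\le M)>0$, and keep only the items whose locations all lie in $\{f\le M\}$. Their number is binomial with parameters $n$ and $p^k$, and their locations are independent with a bounded density $g$. Hence $\beta_k(f)\ge p^{k\alpha}\beta_k(g)>0$. $\square$

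Write $\beta_k$ for the constant of the uniform density. If the picker always uses the location with the smallest first coordinate, the chosen points have density $k(1-x_1)^{k-1}$. Applying (1.1) to these points, and (2.4) with $\lambda=k$, we find that for every $k$,

$$
(4.3)\qquad \ell\le k^{1/d}\beta_k\le\frac{\beta k}{\alpha(k-1)+1}\le\frac\beta\alpha .
$$

**5. Asymptotic behavior for many locations.** When $k$ is large, the optimal route passes close to only a small fraction of the locations. It is short, and the joining costs of Section 4 need no longer be negligible. We therefore work in unbounded space and place the small routes so that they touch each other, as Hammersley (1961) did for lattice polygons.

Let $\Pi_1,\ldots,\Pi_n$ be independent Poisson processes on $\mathbb R^d$, each of intensity $1/n$. Let $R_n$ be the minimal length of a route through the origin that meets every $\Pi_i$. Define

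$$
(5.1)\qquad \psi(c)=\limsup_{n\to\infty}\frac1n\log\mathbb P(R_n\le cn),\qquad
\theta(a)=\inf\{c>0:\psi(c)\ge-a\},
$$

for $c>0$ and $a\ge0$. The function $\psi$ is nondecreasing. Lemma 2.3 with $\eta=s=1$ shows that $\theta(0)<\infty$, and Lemma 2.4 gives $\psi(c)\le d\log(c/\ell)$.

Now shrink space by the factor $e^{-a/d}$ and retain each point independently with probability $e^{-a}$. The processes again have intensity $1/n$, and the $n$ points used by an optimal route are all retained with probability $e^{-an}$. Thus $\psi(ce^{-a/d})\ge\psi(c)-a$. Together these observations give

$$
(5.2)\qquad \ell e^{-a/d}\le\theta(a)\le\theta(0)e^{-a/d}<\infty .
$$

Definition (5.1) involves only an upper limit, and it allows the route to travel a distance of order $n$ from the origin. The next lemma shows that nearly the same probability is attained for all large $n$, and within a volume of order $n$.

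LEMMA 5.1. *Let $c'>c>0$ and $b>0$, and suppose that $\psi(c)>-b$. There is a $\kappa<\infty$ such that for all large $n$, with probability at least $e^{-bn}$, some route through the origin of length at most $c'n$ meets each of the sets $\Pi_i\cap K_\kappa$.*

PROOF. In this proof $C$ may also depend on $c$. Choose $b'<b$ with $\psi(c)>-b'$. There are arbitrarily large $m$ with

$$\mathbb P(R_m\le cm)\ge e^{-b'm}.$$

Fix such an $m$; how large it must be will be specified below.

On the event $R_m\le cm$, consider the $m$ points picked by an optimal route. They lie within distance $cm$ of the origin. Choose $y\in\mathbb Z^d$ within distance $C$ of a point with the smallest first coordinate, so that $y_1$ is strictly smaller than that coordinate. Similarly, choose $y'\in\mathbb Z^d$ near a point with the largest first coordinate, so that $y_1'$ is strictly larger. Detours to $y$ and $y'$ cost at most $C$.

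There are at most $(Cm)^{2d}$ possible pairs $(y,y')$. Take the most likely pair, translate by $-y$, and put $z=y'-y$. For a suitable $h=Cm$, define the box

$$B=(0,z_1)\times(-h,h)^{d-1}.$$

By translation invariance, $m$ independent Poisson processes of intensity $1/m$ have the following property with probability at least

$$q=(Cm)^{-2d}e^{-b'm}:$$

there is a route through $0$ and $z$, of length at most $cm+C$, that meets each process inside $B$.

First let $n=mr^d$. For $u\in\{0,\ldots,r-1\}^d$, put

$$w_u=u_1z+2h(0,u_2,\ldots,u_d),\qquad B_u=w_u+B.$$

The boxes $B_u$ are disjoint. Define independent sets $\Pi_i'$ as follows. Item $i$ chooses one of the $r^d$ boxes uniformly at random, and its locations form a Poisson process of intensity $1/m$ in that box. By Jensen's inequality,

$$
(5.3)\qquad \mathbb P(\Pi_i'\cap A=\varnothing)=r^{-d}\sum_ue^{-|A\cap B_u|/m}\ge e^{-|A|/n}=\mathbb P(\Pi_i\cap A=\varnothing).
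$$

Every box is chosen by exactly $m$ items with probability

$$\frac{n!}{(m!)^{r^d}\,r^{dn}}\ge\Big(\frac{m^me^{-m}}{m!}\Big)^{r^d}\ge(e\sqrt m)^{-r^d}.$$

Given such an assignment, the boxes are independent. With probability at least $q^{r^d}$, the items of every box $B_u$ can be picked on a route through $w_u$ and $w_u+z$ of length at most $cm+C$.

For fixed $u_2,\ldots,u_d$, these routes form a chain in which consecutive routes share a point. The starting points of the $r^{d-1}$ chains form a grid of spacing $2h$ that contains the origin. They can be joined at a cost of at most $Chr^{d-1}\le Cn/r$. We obtain a single route through the origin of length at most

$$
(5.4)\qquad n(c+C/m+C/r).
$$

All boxes lie in a centered cube of side $Cmr$, whose volume is at most $Cm^{d-1}n$. The whole construction succeeds with probability at least

$$
(5.5)\qquad \Big(\frac q{e\sqrt m}\Big)^{r^d}\ge\exp\Big\{-n\Big(b'+\frac{C\log m}m\Big)\Big\}.
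$$

Let $G$ consist of the $n$-tuples of points of this cube that lie, together with the origin, on a route whose length is bounded by (5.4). By (5.3) and Lemma 1.1, the lower bound (5.5) also holds for the probability that $\Pi_1\times\cdots\times\Pi_n$ meets $G$. We take $m$ so large that $c+C/m<c'$ and $b'+C(\log m)/m<b$.

For general $n$, let $N$ be the smallest number of the form $mr^d$ with $N\ge n$. The model with $n$ items is obtained from the model with $N$ items by deleting items and adding locations, and both operations preserve a successful route. Since $N/n\to1$ and $r\to\infty$, the lemma follows with $\kappa=Cm^{d-1}$. $\square$

We return to the main model. From now on assume that

$$
(5.6)\qquad k=k(n)\to\infty,\qquad(\log k)/n\to a\in[0,\infty).
$$

Assume also that $M=\operatorname{ess\,sup}f$ is finite and that

$$
(5.7)\qquad \text{for every }\varepsilon>0\text{ there is a cube }W\subset[0,1]^d,\ |W|>0,\text{ on which }f\ge(1-\varepsilon)M.
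$$

Continuous densities on $[0,1]^d$ and step densities satisfy these assumptions. Fix $\varepsilon\in(0,1)$.

*The lower bound.* Put $\rho=((1+\varepsilon)nkM)^{1/d}$. Represent $S_i$ as the first $k$ terms of an infinite independent sequence with density $f$. Let the $N_i$ be Poisson variables with mean $(1+\varepsilon)k$, independent of each other and of these sequences. After dilation by $\rho$, the first $N_i$ terms form a Poisson process of intensity at most $1/n$, which we may embed in $\Pi_i$.

If all $N_i\ge k$, then $\rho S_i\subset\Pi_i$ for all $i$. The event that all $N_i\ge k$ is independent of the $S_i$, and its probability is $e^{-o(n)}$ because $k\to\infty$. As in the proof of (2.4), we attach the route to an integer point and obtain

$$\mathbb P(\rho T_{n,k}\le cn)\le e^{o(n)}(\rho+1)^d\,\mathbb P(R_n\le cn+C).$$

Here $(\rho+1)^d=e^{an+o(n)}$. If $0<c<\theta(a)$, then $\psi(c')<-a$ for every $c'\in(c,\theta(a))$, so the right-hand side is exponentially small in $n$. Consequently,

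$$
(5.8)\qquad \liminf_{n\to\infty}(kM)^{1/d}n^{-\alpha}T_{n,k}\ge(1+\varepsilon)^{-1/d}\theta(a)\qquad\text{a.s.}
$$

*The upper bound.* Take $W$ from (5.7), move the origin to its center, and now put $\rho=((1-\varepsilon)nkM)^{1/d}$. For every Borel set $A$,

$$
(5.9)\qquad \mathbb P(\rho S_i\cap A=\varnothing)\le e^{-k\mu(A/\rho)}\le e^{-|A\cap\rho W|/n}.
$$

Thus Lemma 1.1 applies with $\rho S_i$ in the role of $S_i$ and $\Pi_i\cap\rho W$ in the role of $S_i'$. Fix $c'>c>\theta(a)$, so that $\psi(c)\ge-a$, and fix $s\in(0,1)$.

Suppose first that $a=0$. Apply Lemma 5.1 with $b=2s^2$. Since $k\to\infty$, we have $K_\kappa\subset\rho W$ for large $n$. By Lemma 1.1, with probability at least $e^{-2s^2n}$, some route through the origin of length at most $c'n$ meets all the sets $\rho S_i$. By Lemma 2.1, with probability at least $1-e^{-2s^2n}$, such a route meets all but at most $2sn$ of them.

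To collect the remaining items, we check (2.3) for the sets $\rho S_i$. There are three cases:

- If $K_j\subset\rho W$, then (5.9) gives the bound $e^{-j}$.
- If $jn\ge(2\rho)^d$, then $K_j$ contains the whole dilated warehouse, and the probability is zero.
- Otherwise $K_j\supset\rho W$ and $jn<(2\rho)^d$, so (5.9) gives $\exp\{-\rho^d|W|/n\}\le\exp\{-2^{-d}|W|j\}$.

Hence (2.3) holds with $\eta=2^{-d}|W|$, which does not depend on $s$. Lemma 2.3 now shows that, with probability $1-O(n^{-2})$,

$$
(5.10)\qquad \rho T_{n,k}\le\big(c'+C_\eta(2s)^{\alpha/2}\big)n .
$$

Suppose next that $a>0$. Choose $b>a$ with $b(1-s)<a$, and put $n'=\lfloor(1-s)n\rfloor$. The processes $\Pi_1,\ldots,\Pi_{n'}$ form the Poisson model with $n'$ items, dilated by $(n/n')^{1/d}$. By Lemma 5.1, for large $n$ they can be picked, with probability at least $e^{-bn'}$, on a route through the origin of length at most

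$$c'n'(n/n')^{1/d}\le c'n.$$

The other processes are independent of these, and there are at most $2sn$ of them. Applying Lemma 2.3 with $\eta=1$, we find that for large $n$,

$$\mathbb P(R_n\le c''n)\ge\tfrac12e^{-b(1-s)n},\qquad c''=c'+C_1(2s)^{\alpha/2}.$$

The event $R_n\le c''n$ depends only on the points in a centered cube of side $O(n)$. By (5.6), the cube $\rho W$ contains $e^{an+o(n)}$ disjoint translates of that cube, and the corresponding translated events are independent. Since $b(1-s)<a$, the probability that none of them occurs is at most $\exp\{-e^{\delta n}\}$ for some $\delta>0$ and all large $n$. By (5.9) and Lemma 1.1, inequality (5.10) again holds with probability $1-O(n^{-2})$, now with $\eta=1$.

In both cases, apply the Borel–Cantelli lemma to (5.10), and let $s\downarrow0$ and $c'\downarrow\theta(a)$. This gives

$$
(5.11)\qquad \limsup_{n\to\infty}(kM)^{1/d}n^{-\alpha}T_{n,k}\le(1-\varepsilon)^{-1/d}\theta(a)\qquad\text{a.s.}
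$$

All exceptional probabilities were summable in $n$, so it does not matter how the models for different $n$ are coupled. Letting $\varepsilon\downarrow0$ in (5.8) and (5.11), we arrive at the second main result.

THEOREM 5.2. *Let $f$ be a density on $[0,1]^d$ with finite essential supremum $M$, and suppose that (5.7) holds. If $k=k(n)\to\infty$ and $(\log k)/n\to a\in[0,\infty)$, then*

$$\frac{(kM)^{1/d}\,T_{n,k}}{n^{1-1/d}}\to\theta(a)\qquad\text{a.s.}$$

*The constant $\theta(a)$ is defined by (5.1), depends only on $a$, $d$ and the norm, and satisfies (5.2).*

By (5.2), $\theta(a)<\theta(0)$ for $a>0$. The constant $\theta=\theta(0)$ therefore applies however slowly $k$ grows, and it ceases to apply when the growth becomes exponential. It is also the limit of the rescaled constants of Section 4.

COROLLARY 5.3. *For $f$ as in Theorem 5.2,*

$$
(5.12)\qquad \lim_{k\to\infty}k^{1/d}\beta_k(f)=\theta M^{-1/d}.
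$$

PROOF. By Theorem 4.1, we can choose strictly increasing integers $n_k\ge k$ such that

$$\mathbb P\big(k^{1/d}\,|n_k^{-\alpha}T_{n_k,k}-\beta_k(f)|>1/k\big)\le1/k .$$

Put $k(n)=k$ for $n_k\le n<n_{k+1}$. Then (5.6) holds with $a=0$, and Theorem 5.2, read along the sequence $n_k$, gives (5.12). $\square$

**6. Related results.** Since $\int f^\alpha\ge M^{-1/d}$, with equality only if $f$ takes just the values $0$ and $M$, Corollary 5.3 shows that the form of (1.1) does not extend to several locations. For every other density covered by the corollary and all sufficiently large $k$,

$$\beta_k(f)<\beta_k\int f(x)^\alpha\,dx .$$

Combining (4.3) and (5.12), we obtain $\ell\le\theta\le\beta/\alpha$. In the Euclidean plane this reads

$$0.483<\sqrt{2/(\pi e)}\le\theta\le2\beta .$$

For the Euclidean norm in high dimensions, Rhee (1992) proved that $\beta\sim\sqrt{d/(2\pi e)}$, and Stirling's formula gives the same behavior for $\ell$. Hence, uniformly in $k$,

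$$k^{1/d}\beta_k\sim\theta\sim\sqrt{d/(2\pi e)}\qquad\text{as }d\to\infty .$$

The bound (2.4), with $\lambda=k$, holds for every policy that treats the items independently, gives them $k$ locations and fills the warehouse evenly on average. So, for fixed $k$ and large orders, independent scattering is within the factor $\beta/(\alpha\ell)$ of every such policy, and this factor does not depend on $k$.

Theorem 4.1 extends to class-based storage. Suppose that each item independently falls into one of finitely many classes, each with its own number of locations and its own density. Approximate all densities on a common grid, and apply Jensen's inequality in the proof of Theorem 3.1 within each class. The rest of the argument is unchanged.

If the picker may collect any $n$ of the Poisson points, regardless of the items they represent, then the problem behind (5.1) becomes one of the type studied by Aldous and Krikun (2006). Our problem adds the requirement that the $n$ points represent different items.

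Three questions are not settled here. As with $\beta$, we have no closed form for $\beta_k$ or $\theta$. We have not found the limiting distribution of the fluctuations, which would be the full analogue of the result of Litvak and van Zwet (2004). Finally, our method does not give convergence for an arbitrary joint density of the $k$ locations of an item. For the stratified policy, for example, the probability that an item avoids a set is a product of different factors, and the convexity used in (3.1) is lost.

## REFERENCES

ALDOUS, D. and KRIKUN, M. (2006). Percolating paths through random points. *ALEA Lat. Am. J. Probab. Math. Stat.* **1** 89–109.

BAYATI, M., GAMARNIK, D. and TETALI, P. (2013). Combinatorial approach to the interpolation method and scaling limits in sparse random graphs. *Ann. Probab.* **41** 4080–4115.

BEARDWOOD, J., HALTON, J. H. and HAMMERSLEY, J. M. (1959). The shortest path through many points. *Proc. Cambridge Philos. Soc.* **55** 299–327.

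CARLSSON, J. G., BEHROOZI, M., DEVULAPALLI, R. and MENG, X. (2016). Household-level economies of scale in transportation. *Oper. Res.* **64** 1372–1387.

DUNN, G. (2026). Exact formulations for rectangular-warehouse single-picker routing with scattered storage in single-block and two-block layouts. Preprint, arXiv:2604.27622.

FEW, L. (1955). The shortest path and the shortest road through $n$ points. *Mathematika* **2** 141–144.

FRANZ, S. and LEONE, M. (2003). Replica bounds for optimization problems and diluted spin systems. *J. Statist. Phys.* **111** 535–564.

GUERRA, F. and TONINELLI, F. L. (2002). The thermodynamic limit in mean field spin glass models. *Comm. Math. Phys.* **230** 71–79.

HAMMERSLEY, J. M. (1961). The number of polygons on a lattice. *Proc. Cambridge Philos. Soc.* **57** 516–523.

KUULASMAA, K. (1982). The spatial general epidemic and locally dependent random graphs. *J. Appl. Probab.* **19** 745–758.

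LITVAK, N. and VAN ZWET, W. R. (2004). On the minimal travel time needed to collect $n$ items on a circle. *Ann. Appl. Probab.* **14** 881–902.

MCDIARMID, C. (1981). General percolation and random graphs. *Adv. in Appl. Probab.* **13** 40–60.

MCDIARMID, C. (1989). On the method of bounded differences. In *Surveys in Combinatorics* (J. Siemons, ed.) 148–188. Cambridge Univ. Press.

RHEE, W. T. (1992). On the travelling salesperson problem in many dimensions. *Random Structures Algorithms* **3** 227–233.

RHEE, W. T. (1993). A matching problem and subadditive Euclidean functionals. *Ann. Appl. Probab.* **3** 794–801.

STEELE, J. M. (1997). *Probability Theory and Combinatorial Optimization*. SIAM, Philadelphia.

WEIDINGER, F. and BOYSEN, N. (2018). Scattered storage: How to distribute stock keeping units all around a mixed-shelves warehouse. *Transportation Sci.* **52** 1412–1427.

YUKICH, J. E. (1998). *Probability Theory of Classical Euclidean Optimization Problems*. *Lecture Notes in Math.* **1675**. Springer, Berlin.
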